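# A short proof of the global formula for the wave propagator on a closed Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capoferri, Levitin and Vassiliev write the kernel of $e^{-it\sqrt{-\Delta}}$ as one oscillatory integral, global in space and time. They give an algorithm for its invariant full symbol, a formula for the subprincipal symbol, and the small-time expansion of the latter. We give a short self-contained proof of these results, using neither Fourier integral operator theory nor the stationary phase expansion. The first transport equation follows from computing one Lie derivative in two ways. The small-time expansion follows from the Gauss lemma, without expanding the phase in terms of curvature.

## 1. The theorem

### 1.1 Notation

Let $(M,g)$ be a closed Riemannian manifold of dimension $d\ge2$, with scalar curvature $\mathcal R$. Let $u(t,x,y)$ be the kernel of $U(t)=e^{-it\sqrt{-\Delta}}$ with respect to the Riemannian measure. The operators $\nabla$, $\Delta$ and $U(t)$ act in $x$, and $\Box=\partial_t^2-\Delta$. We identify vectors with covectors and extend $g=\langle\cdot,\cdot\rangle$ complex-bilinearly. The sign $\equiv$ means equality modulo smooth functions.

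For $0\ne\eta\in T^*_yM$ put
$$h=|\eta|,\qquad \omega=\eta/h,\qquad \gamma(t)=\exp_y(t\omega).$$
Let $\eta_j$ be the components of $\eta$ in an orthonormal frame, and let $\partial_j=\partial/\partial\eta_j$. Let $d\eta$ be Lebesgue measure divided by $(2\pi)^d$. Repeated component indices are summed from $1$ to $d$.

Time runs over an open interval $\mathcal T\ni0$. Put $C=\{(t,x,y,\eta):x=\gamma(t)\}$, and write $f^*(t,y,\eta)$ for the restriction of $f$ to $C$.

A smooth function $\varphi$ on a conic neighbourhood of $C$, positively homogeneous of degree one in $\eta$, is an *admissible phase* if
$$\operatorname{Im}\varphi\ge0,\qquad \varphi^*=0,\qquad (\nabla\varphi)^*=h\dot\gamma,\qquad \varphi_{x\eta}\text{ is invertible on }C .$$
The *Levi-Civita phase* with parameter $\epsilon\ge0$ is
$$\varphi=h\big\langle\dot\gamma(t),\exp_{\gamma(t)}^{-1}x\big\rangle+\tfrac{i\epsilon}{2}\,h\operatorname{dist}^2(x,\gamma(t)).\tag{1}$$

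Put $w=(\det\varphi_{x\eta})^{1/2}$. Here the frame at $y$ is carried by parallel transport along $\gamma$, and then along the short geodesic to $x$. The root is continued along the same path from the value $1$ at $t=0$, $x=y$.

An *amplitude of order $m$* is a smooth function $f(t,x,y,\eta)$ with a classical asymptotic expansion in terms homogeneous in $\eta$ of degrees $m,m-1,\dots$. We identify amplitudes that have the same expansion. A *symbol* is an amplitude independent of $x$. Define
$$I(f)=\int e^{i\varphi}\,f\,w\,\chi\,d\eta .$$
The cut-off $\chi$ is supported close to $C$ and vanishes for $h\le\frac12$. For $h\ge1$ it is homogeneous of degree $0$ and equals $1$ near $C$. This is the oscillatory integral of [CLV, §5], written in orthonormal frames. It does not depend on the frame.

Put $z_j=\partial_j\varphi$. For fixed $(y,\eta)$, let $L_0,L_1,\dots,L_d$ be the complex vector fields in $(t,x)$ dual to $dt,dz_1,\dots,dz_d$. They commute, since their commutators annihilate $t$ and $z$. With $L^\alpha=L_1^{\alpha_1}\cdots L_d^{\alpha_d}$, set
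$$Q_j^N=\sum_{|\alpha|<N}\frac{(-z)^\alpha}{\alpha!\,(|\alpha|+1)}L^\alpha L_j,\qquad T_Nf=iw^{-1}\partial_j\big(w\,Q_j^Nf\big),$$
$$\mathfrak S_0f=f^*,\qquad \mathfrak S_{-k}f=\big((T_{2k})^kf\big)^*,\qquad \mathfrak S=\sum_{k\ge0}\mathfrak S_{-k}.$$
The operator $\mathfrak S_{-k}$ lowers the degree by $k$. Finally, put
$$G=\varphi_t\partial_t-\nabla\varphi,\qquad b_2=-G\varphi,\qquad b_1=i(\Box\varphi+2w^{-1}Gw),\qquad b_0=w^{-1}\Box w,$$
and define an operator on symbols by
$$Pa=\mathfrak S\Big((b_2+b_1+b_0)a+2(i\varphi_t+w^{-1}w_t)\dot a+\ddot a\Big).\tag{2}$$

### 1.2 Statement

**Theorem.** *Let $\varphi$ be an admissible phase on $\mathcal T$.*

**(A)** *There is a symbol $a\sim\sum_{k\ge0}a_{-k}$ such that $u\equiv I(a)$ on $\mathcal T\times M\times M$. Its homogeneous components are uniquely determined scalar functions on $\mathcal T\times(T^*M\setminus0)$.*

**(B)** *We have $P=-2ih\,\partial_t+P_0+P_{-1}+\cdots$, where $P_{-j}$ lowers the degree by $j$. Moreover,*
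$$a_0=1,\qquad a_{-k}(t)=a_{-k}(0)-\frac{i}{2h}\int_0^t\sum_{j=0}^{k-1}P_{j+1-k}\,a_{-j}\,d\tau .$$
*The initial value, which is the symbol of the identity, is $a(0)=\sum_{n\ge0}(\mathrm{id}-B)^n1$, with $B$ given by (9) and (11) below. It satisfies $a_{-1}(0)=0$, and*
$$a_{-1}(t)=-\frac{i}{2h}\int_0^t\big(\mathfrak S_{-2}b_2+\mathfrak S_{-1}b_1+\mathfrak S_0b_0\big)\,d\tau .\tag{3}$$

**(C)** *The Levi-Civita phase is admissible on $\mathcal T=\mathbb R$ if $\epsilon>0$, and for small times if $\epsilon=0$. For this phase,*
$$a_{-2}(0)=\frac{(d-1)(d-2)\,\epsilon^2}{8h^2}.$$

**(D)** *For the Levi-Civita phase with $\epsilon=0$, we have $a(0)=1$ and*
$$a_{-1}(t,y,\eta)=\frac{i\,\mathcal R(y)}{12\,h}\,t+O(t^2).$$

These are main results 1–4 of [CLV, §3]. They comprise the construction in §5 of that paper, its Theorems 6.1, 6.3, 7.6 and 8.1, and its Lemma 6.4. Its Theorem A.1 is Lemma 2 below. Its Theorems 4.4 and 10.2 are formula (5) below, written with Jacobi fields. We do not revisit its worked examples or its application to Weyl coefficients.

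### 1.3 Earlier proofs, and what is new

Laptev, Safarov and Vassiliev [LSV] obtained the representation by a single integral with complex phase, and found its principal symbol. The book [SV] develops this theory for general operators, including the operators $\mathfrak S_{-k}$. The geometric statements are due to Capoferri, Levitin and Vassiliev [CLV]. The later papers [CDD] and [CV] apply the same scheme to Lorentzian manifolds and to the Dirac operator. Robert [R] gives a direct proof of a semiclassical analogue on $\mathbb R^d$ with quadratic phases.

The proof in [CLV] imports from [LSV, SV] both the identity $a_0=1$ and the passage from the half-wave equation to the wave equation. It describes the direct verification of $a_0=1$ as "long and tedious" and omits it. It proves (D) by expanding geodesics, the phase, the weight and $b_2,b_1,b_0$ in terms of the Riemann tensor.

The theorem is therefore known, and the contribution here is the proof. It makes four simplifications.

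1. **Principal symbol.** The first transport equation follows from the one-line identity (7). This is Van Vleck's conservation law [VV] with the error in the eikonal equation retained. One integration by parts cancels that error.
2. **Small times.** By the Gauss lemma, the real Levi-Civita phase has the same value and gradient as the Euclidean phase along the geodesic. The divergence formula (10), which also gives $a_{-1}(0)=0$, then shows that their difference does not contribute. We never compute that difference.
3. **Uniqueness.** We transport the question to $t=0$, where it is Fourier inversion. This replaces the stationary phase argument of [LSV] and [S, §3].
4. **Amplitude reduction.** Since the $L_j$ form a dual frame, the formula for $\mathfrak S$ comes directly from Taylor's formula. The commutator calculation and operator recursion of [CLV, Appendix A] are not needed.

Lemmas 1 and 4 and the first assertion of Lemma 5 adapt standard arguments; compare [SV, Corollary 2.4.5 and Theorem 3.2.1]. Formula (10) is akin to the invariance of the subprincipal symbol; compare [DH, §5.2] and [CV, §4]. All of them are proved below.

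### 1.4 Background used

We use only the following textbook facts.

- If $\operatorname{Im}\varphi\ge0$ and $\nabla\varphi\ne0$, an oscillatory integral is a distribution in $x$ depending smoothly on the parameters. One may differentiate under the integral and integrate by parts. The integral is $C^n$ if the amplitude has order less than $-d-n$. It is smooth if $\varphi_\eta\ne0$ on the conic support of the amplitude [H, §7.8].
- Every formal series of homogeneous terms has an asymptotic sum [H, Proposition 18.1.3].
- If $c(\eta)$ is a symbol and $\int e^{ix\cdot\eta}c\,d\eta$ is smooth near $x=0$, then the expansion of $c$ vanishes. Indeed, the integral is then a Schwartz function, and hence so is $c$. We call this *Fourier uniqueness*.
- A distribution on $M$ is smooth exactly when its eigenfunction coefficients decay rapidly. The same holds with parameters.
- The Gauss lemma, the Jacobi equation, and the expansion of the volume density in normal coordinates, $\rho=1-\frac16\operatorname{Ric}(x,x)+O(|x|^3)$.

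## 2. The phase

Let $\varphi$ be admissible. Differentiate $\varphi^*=0$ in $t$ and in $\eta_j$. Since $\partial_j\gamma\perp\dot\gamma$ by the Gauss lemma,
$$(\varphi_t)^*=-h,\qquad z^*=0.\tag{4}$$
Taylor's formula gives $z=Z\exp^{-1}_{\gamma(t)}x$, where the smooth matrix $Z$ has degree $0$ and is invertible on $C$.

We work in a tube $\operatorname{dist}(x,\gamma(t))<r(t)$ so thin that $Z$ and $\varphi_{x\eta}$ are invertible, $\nabla\varphi\ne0$, and $\operatorname{Re}\varphi_t\le-h/2$. We take $\chi$ supported in this tube. Then $z\neq0$ off $C$. Hence changes of $\chi$, and terms containing derivatives of $\chi$, contribute only smooth functions.

Write $f=O(z^k)$ if $f$ vanishes to order $k$ on $C$. Because $Z$ is invertible, this means that $f=\sum_{|\alpha|=k}z^\alpha f_\alpha$, with smooth $f_\alpha$ of the same degree as $f$.

**Lemma 1.** *The phase (1) is admissible on $\mathbb R$ if $\epsilon>0$, and for small times if $\epsilon=0$.*

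*Proof.* Only the invertibility of $\varphi_{x\eta}$ needs proof. Let $\partial_v$ be the derivative in $\eta$ in the direction $v$. Then $J=\partial_v\gamma$ is the normal Jacobi field with $J(0)=0$ and $h\dot J(0)=v-\langle\omega,v\rangle\omega$.

On $C$ we have $\nabla^2\varphi=i\epsilon hg$. Differentiating $(\nabla\varphi)^*=h\dot\gamma$ covariantly therefore gives
$$(\varphi_{x\eta})^*v=\langle\omega,v\rangle\dot\gamma+h(\dot J-i\epsilon J).\tag{5}$$
At $t=0$ this equals $v$. By compactness, this settles the case $\epsilon=0$.

Let $\epsilon>0$, and suppose that (5) vanishes at some time for a complex vector $v$. Then $\langle\omega,v\rangle=0$, and $\dot J=i\epsilon J$ at that time. The Wronskian $\operatorname{Im}\langle\dot J,\bar J\rangle$ is constant and vanishes at $t=0$. So $\epsilon|J|^2=0$ at that time, and $J=\dot J=0$ there. Thus $J$ vanishes identically, and $v=0$. ∎

## 3. Removing $x$ from an amplitude

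**Lemma 2.** *For every amplitude $f$ we have $I(f)\equiv I(\mathfrak Sf)$.*

*Proof.* We may take $f$ homogeneous of degree $m$. Fix $n\ge1$ and put $N=2n$. We claim that
$$f-z_jQ_j^Nf=\sum_{|\beta|\le N}\frac{(-z)^\beta}{\beta!}L^\beta f=f^*+O(z^{N+1}).$$
The first equality follows by collecting terms, since $\sum_j\beta_j/|\beta|=1$ for $\beta\neq0$. If $f$ is a polynomial in $z$ of degree at most $N$ with $x$-independent coefficients, the second equality is Taylor's formula, because $L_jz_k=\delta_{jk}$. Every $f$ is such a polynomial plus $O(z^{N+1})$, and $z^\beta L^\beta$ preserves $O(z^{N+1})$. This proves the claim.

Hence $f=f^*+z_jq_j$ with $q_j=Q_j^Nf+O(z^N)$. Since $z_je^{i\varphi}=-i\partial_je^{i\varphi}$, integration by parts gives
$$I(f)\equiv I(f^*)+I(f_1),\qquad f_1=iw^{-1}\partial_j(wq_j)=T_Nf+O(z^{N-1}).$$
Repeating this step with $f_0=f$, we obtain amplitudes $f_l$ of degree $m-l$ such that
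$$I(f)\equiv I(f_0^*+\dots+f_{n-1}^*)+I(f_n).$$

Let $1\le k\le n$. Then $f_{l+1}=T_{2k}f_l+O(z^{2k-1})$ for every $l$, and $T_{2k}$ lowers the order of vanishing by at most two. So $f_k=(T_{2k})^kf+O(z)$, which says that $f_k^*=\mathfrak S_{-k}f$. Since $n$ is arbitrary, the lemma follows. ∎

## 4. The transport equations

The expression inside $\mathfrak S$ in (2) equals $e^{-i\varphi}w^{-1}\Box(e^{i\varphi}wa)$, by the product rule. Lemma 2 therefore gives
$$\Box I(a)\equiv I(Pa).$$

**Lemma 3.** *The operator $P+2ih\,\partial_t$ does not raise the degree.*

*Proof.* Each $b_k$ has degree $k$. By (4), the terms of $Pa$ that raise the degree are
$$b_2^*a+\mathfrak S_{-1}(b_2a)+b_1^*a-2ih\dot a .$$

The field $G$ is the gradient of $\varphi$ for the metric $dt^2-g$. Let $D$ be the Levi-Civita connection of this metric. Along the ray $t\mapsto(t,\gamma(t))$, the field $G=-h(\partial_t+\dot\gamma)$ is the velocity of a null geodesic. So $b_2=-G\varphi$ and its gradient $-2D_GG$ both vanish there.

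Thus $b_2=F_{jk}z_jz_k$ with $F$ symmetric, and in particular $b_2^*=0$. Also $Q_j^2=L_j-\frac12z_kL_kL_j$, so $Q_j^2(b_2a)=aF_{jk}z_k+O(z^2)$. It follows that
$$\mathfrak S_{-1}(b_2a)=ia\,(F_{jk}\,\partial_jz_k)^*=\tfrac i2\,a\,(L_j\partial_jb_2)^*.\tag{6}$$

By the definition of $w$, locally
$$dt\wedge dz_1\wedge\dots\wedge dz_d=\pm\,w^2\,dt\wedge d\mathrm{vol}_g .$$
Take the Lie derivative along $G$. This multiplies the left side by $L_0(Gt)+L_j(Gz_j)$, and the right side by $\Box\varphi+2w^{-1}Gw$. We have $Gt=\varphi_t$. Differentiating $b_2=-\varphi_t^2+\langle\nabla\varphi,\nabla\varphi\rangle$ in $\eta_j$ gives $Gz_j=-\frac12\partial_jb_2$. Therefore
$$b_1=iL_0\varphi_t-\tfrac i2L_j\partial_jb_2 .\tag{7}$$

Since $z$ vanishes along the ray, $L_0=\partial_t+\dot\gamma$ there. Since $\varphi_t=-h$ is constant along the ray, $(L_0\varphi_t)^*=0$. Now (6) and (7) give $\mathfrak S_{-1}(b_2a)+b_1^*a=0$. ∎

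So $P$ has the form stated in (B). For a symbol of order $m$, the equation $Pa=0$ reads
$$\dot a_m=0,\qquad 2ih\,\dot a_{m-k}=\sum_{j=0}^{k-1}P_{j+1-k}\,a_{m-j}\quad(k\ge1).\tag{8}$$
For any data at any time $t_0\in\mathcal T$, successive integration gives exactly one solution on all of $\mathcal T$.

## 5. From the wave equation to the propagator

**Lemma 4.** *If $Pa=0$, then $v=I(a)$ satisfies $v(t)\equiv U(t)v(0)$, with an error smooth in $(t,x,y)$.*

*Proof.* Let $v_k(t,y)$ be the coefficients of $v$ in an orthonormal eigenbasis of $-\Delta$, with eigenvalues $\lambda_k^2$ and $\lambda_k\ge0$. Call a sequence of functions *negligible* if all its derivatives are $O(\lambda_k^{-\infty})$, locally uniformly. Put
$$g_k=e^{-it\lambda_k}(\dot v_k+i\lambda_kv_k).$$
Since $\Box v$ is smooth, $\dot g_k=e^{-it\lambda_k}(\ddot v_k+\lambda_k^2v_k)$ is negligible.

Choose $\theta\in C_c^\infty(\mathcal T)$ with $\int\theta=1$. Then
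$$\int\theta g_k\,dt=\int(2i\lambda_k\theta-\dot\theta)\,e^{-it\lambda_k}v_k\,dt .$$
Insert the integral defining $v$. The resulting phase $\varphi-t\lambda_k$ satisfies $|\varphi_t-\lambda_k|\ge\lambda_k+h/2$, and its higher $t$-derivatives are $O(h)$. Each integration by parts in $t$ therefore gains a factor $(\lambda_k+h)^{-1}$. The same is true after differentiation in $y$. So $\int\theta g_k\,dt$ is negligible.

The derivative and an average of $g_k$ are negligible, hence so is $g_k$. Finally, $\partial_t(e^{it\lambda_k}v_k)=e^{2it\lambda_k}g_k$. Thus $v_k(t)-e^{-it\lambda_k}v_k(0)$ is negligible. ∎

## 6. Phases tangent to $x\cdot\eta$

Let $x$ range over a small ball about $0\in\mathbb R^d$. Let $\Psi(x,\eta)$ be smooth and homogeneous of degree one in $\eta$, with $\operatorname{Im}\Psi\ge0$ and $\Psi=O(|x|^2)$. It may depend smoothly on parameters. Put
$$H=\Psi_{xx}(0,\eta),\qquad W=\det(\mathrm{id}+\Psi_{x\eta})^{1/2},\qquad W|_{x=0}=1 .$$
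For a function $F$ with Taylor series $\sum x^\alpha F_\alpha(\eta)$, and for a symbol $c$, define
$$[F]=\sum_\alpha(i\partial)^\alpha F_\alpha,\qquad B_\Psi c=[e^{i\Psi}Wc].\tag{9}$$
A term $x^\alpha F_\alpha$ of degree $n$ in $\eta$ contributes to $[F]$ in degree $n-|\alpha|$. Call this number its *weight*. All terms of $\Psi$ and of $W-1$ have weight at most $-1$. So the series below have finitely many terms in each degree.

**Lemma 5.** *For every amplitude $f(x,\eta)$, and a cut-off $\chi$ supported near $x=0$,*
$$\int e^{i(x\cdot\eta+\Psi)}f\chi\,d\eta\equiv\int e^{ix\cdot\eta}\,[e^{i\Psi}f]\,d\eta .$$
*If $c$ is a symbol of order $m$, then*
$$B_\Psi c=c-\tfrac i2\,\partial_j(H_{jk}\,\partial_kc)+(\text{a symbol of order }m-2).\tag{10}$$

*Proof.* For $0\le s\le1$, the $\eta$-gradient of the phase $x\cdot\eta+s\Psi$ is $Z_sx$, with $Z_s$ invertible near $x=0$. Suppose an amplitude of order $n$ is $O(|x|^k)$, with $k\geq1$. For any of these phases, one integration by parts replaces it by an amplitude of order $n-1$ that is $O(|x|^{k-1})$. After $k$ steps its order is $n-k$.

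Let $f$ have order $m$, and insert
$$e^{i\Psi}=\sum_{l<N}\frac{(i\Psi)^l}{l!}+\frac{(i\Psi)^N}{(N-1)!}\int_0^1(1-s)^{N-1}e^{is\Psi}\,ds .$$
The amplitude $\Psi^Nf$ has order $m+N$ and is $O(|x|^{2N})$. It therefore reduces to order $m-N$, uniformly in $s$.

In the other terms the phase is $x\cdot\eta$. Expand their amplitudes in $x$ with remainders $O(|x|^{2N})$. These remainders also reduce to order at most $m-N$. Integration by parts replaces each monomial $x^\alpha$ by $(i\partial)^\alpha$. Since $N$ is arbitrary, the first assertion follows.

The part of $e^{i\Psi}W$ of weight $-1$ is $\frac i2H_{jk}x_jx_k+\frac12(\partial_kH_{jk})x_j$. Its contribution to $B_\Psi c$ is
$$-\tfrac i2\partial_j\partial_k(H_{jk}c)+\tfrac i2\partial_j(c\,\partial_kH_{jk})=-\tfrac i2\partial_j(H_{jk}\partial_kc).$$
This proves (10). ∎

## 7. Proof of the theorem

Let $y$ range over an open set carrying an orthonormal frame. Let $x$ denote the corresponding normal coordinates centred at $y$. At $t=0$, an admissible phase has the form $x\cdot\eta+\Psi$ with $\Psi$ as in §6, and $w=\rho^{-1/2}W$. By Lemma 5,
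$$\rho^{1/2}I(c)\big|_{t=0}\equiv\int e^{ix\cdot\eta}\,Bc(0)\,d\eta,\qquad\text{where }B=B_\Psi,\quad\Psi=\varphi|_{t=0}-x\cdot\eta .\tag{11}$$
Since $\mathrm{id}-B$ lowers the order, $B$ is invertible, with inverse $\sum_{n\geq0}(\mathrm{id}-B)^n$.

### Parts (A) and (B)

*Existence.* Solve (8) with $a(0)=B^{-1}1$. By (11) and $\rho(0)=1$, we have $I(a)|_{t=0}\equiv\delta_y$. Lemma 4 then gives $I(a)\equiv U(t)\delta_y=u$.

*The formulas.* By (10), $B1-1$ has order $-2$. So $a_0(0)=1$ and $a_{-1}(0)=0$. Now (8) gives $a_0=1$ and the recursion in (B). By (2),
$$P_01=\mathfrak S_{-2}b_2+\mathfrak S_{-1}b_1+\mathfrak S_0b_0,$$
which gives (3).

*Uniqueness.* Suppose that $I(c)\equiv0$ for a symbol $c$. Fix $t_0$, and let $\tilde c$ solve (8) with $\tilde c(t_0)=c(t_0)$. Then $I(\tilde c)$ is smooth at time $t_0$. By Lemma 4 it is smooth at time $0$, because $U(-t_0)$ preserves smoothness.

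By (11) and Fourier uniqueness, $B\tilde c(0)=0$. Hence $\tilde c(0)=0$, and (8) gives $\tilde c=0$. Thus $c(t_0)=0$ for every $t_0$.

In particular, the components $a_{-k}$ do not depend on the frame or the cut-off. They patch together to give scalar functions on $\mathcal T\times(T^*M\setminus0)$.

### Part (C)

Admissibility is Lemma 1. In (11) we now have $\Psi=\frac{i\epsilon}2h|x|^2$. With $p=x\cdot\omega$,
$$W=(1+i\epsilon p)^{1/2}=1+\tfrac{i\epsilon}2p+\tfrac{\epsilon^2}8p^2+O(|x|^3).$$
The definition (9) gives $[(\partial_j+ix_j)F]=0$. Direct differentiation gives
$$\partial_\epsilon\Big(e^{i\Psi}\big(1+\tfrac{i\epsilon}2p\big)\Big)=(\partial_j+ix_j)\Big(\tfrac i2hx_je^{i\Psi}\Big).$$
So $[e^{i\Psi}(1+\frac{i\epsilon}2p)]$ equals its value at $\epsilon=0$, which is $1$. (This is a formal version of a classical representation of $\delta$, often called Lebeau's formula.) Consequently
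$$B1=1-\tfrac{\epsilon^2}8\,\partial_j\partial_k(\omega_j\omega_k)+O(h^{-3})=1-\frac{(d-1)(d-2)\epsilon^2}{8h^2}+O(h^{-3}).$$
The formula for $a_{-2}(0)$ follows from $a(0)=B^{-1}1$.

### Part (D)

Let $\epsilon=0$. For small $t$ and $x$, write
$$\varphi=x\cdot\eta-th+\Psi^t(x,\eta).$$
Here $\Psi^t$ is real and $\Psi^0=0$. In particular $B=\mathrm{id}$, so $a(0)=1$.

At the points $x=\gamma(s)=s\omega$, formula (1) gives $\varphi=(s-t)h$. The Gauss lemma at $\gamma(t)$ gives $\nabla\varphi=h\dot\gamma(s)$ there. So the value and gradient of $\varphi+th$ at these points are independent of $t$. In other words, $\Psi^t$ and its $x$-gradient vanish along the line $x=s\omega$. Hence
$$\Psi^t=O(|x|^2),\qquad H^t\omega=0 .$$

Thus §6 applies to $\Psi^t$. Put $B^t=B_{\Psi^t}$. Since $\partial_kh=\omega_k$, formula (10) shows that $B^th-h$ has order $-1$. Let dots denote $t$-derivatives at $t=0$. Then
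$$\dot B\text{ and }\ddot B\text{ lower the order by one},\qquad \dot Bh\text{ has order }-1.\tag{12}$$

For small $t$ we may take $\chi$ independent of $t$. Part (A) gives
$$\rho^{1/2}u\equiv\int e^{ix\cdot\eta}\,\big(e^{i\Psi^t}W^t\big)\big(e^{-ith}a\big)\,\chi\,d\eta .$$
Differentiate twice at $t=0$, and apply Lemma 5 with $\Psi=0$. We obtain $\rho^{1/2}u_{tt}|_{t=0}\equiv\int e^{ix\cdot\eta}\sigma\,d\eta$, where
$$\sigma=\ddot B1+2\dot B(\dot a-ih)+\ddot a-2ih\dot a-h^2=-h^2-2ih\,\dot a_{-1}+O(h^{-1}).$$
The last step uses (12), and the fact that $\dot a$ and $\ddot a$ have order $-1$.

On the other hand, $u_{tt}|_{t=0}=\Delta\delta_y$. At the centre of normal coordinates, $\Delta$ is the Euclidean Laplacian. Also $\rho^{-1/2}=1+\frac1{12}\operatorname{Ric}(x,x)+O(|x|^3)$. Since $d\mathrm{vol}_g=\rho\,dx$, the Fourier transform of $\rho^{1/2}\Delta\delta_y$ is
$$\Delta\big(\rho^{-1/2}e^{-ix\cdot\eta}\big)\big|_{x=0}=-h^2+\tfrac16\mathcal R(y).$$

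By Fourier uniqueness, $-2ih\,\dot a_{-1}=\mathcal R(y)/6$. Together with $a_{-1}(0)=0$, this gives
$$a_{-1}(t,y,\eta)=\frac{i\,\mathcal R(y)}{12\,h}\,t+O(t^2).$$
This completes the proof of the theorem. ∎

## References

[CDD] M. Capoferri, C. Dappiaggi, N. Drago, *Global wave parametrices on globally hyperbolic spacetimes*, arXiv:2001.04164.

[CLV] M. Capoferri, M. Levitin, D. Vassiliev, *Geometric wave propagator on Riemannian manifolds*, Comm. Anal. Geom. 30 (2022), 1713–1777; arXiv:1902.06982.

[CV] M. Capoferri, D. Vassiliev, *Global propagator for the massless Dirac operator and spectral asymptotics*, arXiv:2004.06351.

[DH] J. J. Duistermaat, L. Hörmander, *Fourier integral operators II*, Acta Math. 128 (1972), 183–269.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. I and III, Springer, 1983 and 1985.

[LSV] A. Laptev, Yu. Safarov, D. Vassiliev, *On global representation of Lagrangian distributions and solutions of hyperbolic equations*, Comm. Pure Appl. Math. 47 (1994), 1411–1456.

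[R] D. Robert, *On the Herman–Kluk semiclassical approximation*, arXiv:0908.0847.

[S] Yu. Safarov, *A symbolic calculus for Fourier integral operators*, arXiv:1308.4073.

[SV] Yu. Safarov, D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators*, Amer. Math. Soc., 1997.

[VV] J. H. Van Vleck, *The correspondence principle in the statistical interpretation of quantum mechanics*, Proc. Natl. Acad. Sci. USA 14 (1928), 178–188.
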